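\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathcal A}
\newcommand{\lm}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{A Direct Construction of the Order One Invariants of Immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Nowik's classification of the order one invariants of immersions of a closed orientable surface into $\R^3$, with values in any Abelian group. The difficulty lies in the existence of two invariants mod 2. We obtain one by folding the surface onto a planar domain, and the other from the self-linking of the double curve. The construction uses neither the codimension 2 strata nor the fundamental group of the space of immersions.
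\end{abstract}

\maketitle

\section{Introduction}

Nowik \cite{N1} classified the order one invariants of immersions of a closed orientable surface into $\R^3$. His main theorem says that any assignment of jumps to the codimension 1 strata which obeys a certain list of relations comes from an invariant. We give a direct proof of this (Theorem \ref{main}).

The proof in \cite{N1} sums the jumps around loops of immersions. Contractible loops are handled by examining every codimension 2 stratum. The others require the fundamental group of the space of immersions, an eversion passing through a doubly covered projective plane, and results of \cite{N2}, which builds on \cite{MB}. Formulae for the torsion free part were later found in \cite{N3}, and we reuse that idea. The existence of the two remaining invariants, of order 2 in the group, still rested on the earlier argument.

We replace that argument by two observations. First, the number of tangencies in a loop is congruent mod 2 to the degree of a map from a union of tori to $S^2$, and this degree is zero because the map is everywhere perpendicular to the unit normal. Second, the self-linking of the double curve plus twice its number of components, taken mod 4, changes exactly at tangencies and quadruple points. The second is a relative form of a known congruence for closed 3-manifolds immersed in $\R^4$ (see \cite{F}, \cite{E}, and its use in \cite{N3}), which we do not assume. Similar combinations of components and self-linking appear for cuspidal edges in \cite{G2}, and linking numbers of pushed-off multiple point sets appear in \cite{Ek}.

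Sections \ref{self} and \ref{jumps} fix the notation. Section \ref{local} reproves the facts from \cite{N1} which precede the main theorem, namely that the jumps of an order one invariant are well defined and obey the relations. It makes the classification self-contained, and nothing in the construction depends on it. Sections \ref{regions}--\ref{quad} construct four invariants, and Section \ref{order} combines them. We end with formulae for the two invariants mod 2, a problem left open in \cite{N3}.

\section{Self intersection}\label{self}

Fix a closed connected oriented surface $F$ and a regular homotopy class $\A$ of immersions $F\to\R^3$. The orientation gives each sheet a unit normal $n$, which points to its \emph{preferred side}. An immersion is \emph{stable} if the sheets through any point have independent normals.

The self intersections of codimension 1, called \emph{CE points}, can all be described by one equation:
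\begin{equation}\label{model}
\lm=\ell_a+q(x_{k+1},\dots,x_4),\qquad
\ell_a=-x_1-\dots-x_a+x_{a+1}+\dots+x_k .
\end{equation}
Here $0\le a\le k$, $\lm$ is time, $x_2,x_3,x_4$ are local coordinates in $\R^3$ (possibly depending on time), and $x_1$ is the function determined by \eqref{model}. There are $k$ sheets $x_j=0$, $j\le k$, with preferred sides $x_j>0$. The CE occurs at the origin when $\lm=0$. The types and their co-orientations are those of \cite{N1}:
\[
\begin{array}{c|c|c|c}
\text{type}&k&q&\text{positive side}\\ \hline
E^a&2&x_3^2+x_4^2&\lm>0\\
H^a&2&x_3^2-x_4^2&\lm<0\\
T^a&3&x_4^2&\lm>0\\
Q^a&4&0&\lm>0
\end{array}
\]
We call $E$ and $H$ \emph{tangencies}, and $Q$ a \emph{quadruple point}. For $H$ and $Q$ both co-orientations occur in the table: reversing time turns $H^a$ into $H^{2-a}$, and $Q^a$ into $Q^{4-a}$.

Let $I_r\subseteq\A$ consist of the immersions which are stable apart from exactly $r$ CE points. A path in $\A$ is \emph{generic} if it lies in $I_0$ except at finitely many times, when it crosses $I_1$ according to one of the models, in either direction. By transversality, any path with ends in $I_0$ can be made generic by a small perturbation fixing its ends (see \cite{G1}, \cite{HK}).

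The \emph{degree} $d_p(i)$ of $p\in\R^3$ is the winding number of $i$ about $p$, after each sheet through $p$ has been pushed slightly to its preferred side. The winding number drops by one when a point crosses a sheet to its preferred side. So if the origin has degree $m$ at time $0$, then at nearby points and times
\begin{equation}\label{deg}
d=m-\#\{j : \text{$x_j=0$ is a sheet and } x_j>0\}.
\end{equation}
The \emph{symbol} of a co-oriented CE is its type with its degree as a subscript, for example $T^a_m$.

\section{Jumps and relations}\label{jumps}

Let $\G$ be an Abelian group and $\B=\{x\in\G:2x=0\}$. An \emph{invariant} is a locally constant function $f:I_0\to\G$. Its \emph{jump} at a co-oriented CE is its value on the positive side minus its value on the negative side. Let $V_0$ be the group of constant invariants. The group $V_1$ of invariants of \emph{order at most one} is defined by the following condition: for every $i\in I_2$, the jump at one CE is the same for both resolutions of the other.

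If the jumps of $f$ depend only on the symbols, they define a function $u(f)$ on the set of symbols, the \emph{jump function} of $f$. In this case $f\in V_1$, since resolving one CE does not affect the symbol of another.

Let $\Delta_1=\Delta_1(\G)$ be the group of $\G$-valued functions on symbols whose values satisfy the following, for all $m$ and all $a$ for which the terms are defined:
\begin{gather}
H^a_m=-H^{2-a}_m,\qquad Q^a_m=-Q^{4-a}_m,\label{r1}\\
E^a_m=H^a_m,\qquad T^a_m=T^{3-a}_m,\label{r2}\\
T^{a+1}_m-T^a_m=E^a_m-E^a_{m-1},\qquad Q^{a+1}_m-Q^a_m=T^a_m-T^a_{m-1},\label{r3}\\
Q^2_m=Q^2_{m-1}.\label{r4}
\end{gather}
This is the group $\Delta_1$ of \cite{N1}. (The one further relation listed there is \eqref{r3} with $H$ in place of $E$.) Call $T^2_m$ and $H^2_m$ for $m\in\Z$, together with $H^1_0$ and $Q^2_0$, the \emph{basic} symbols. By \eqref{r1}, the values on $H^1_0$ and $Q^2_0$ lie in $\B$.

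\begin{lemma}\label{basic}
An element of $\Delta_1$ which vanishes on the basic symbols is zero.
\end{lemma}

\begin{proof}
Since $T^1_m=T^2_m$, \eqref{r3} shows that $E^1_m$ is independent of $m$. By \eqref{r1} and \eqref{r2}, all values on $E$ and $H$ then vanish. Now \eqref{r3} gives the same for $T$, and \eqref{r4} and \eqref{r3} give it for $Q$.
\end{proof}

\section{Local analysis}\label{local}

In this section we show that $u$ is an injection $V_1/V_0\to\Delta_1$. The method is that of \cite{N1}, but three particular families suffice for the relations.

We use the Smale--Hirsch theorem \cite{H}: for a compact surface $S$ and a 3-manifold $M$, the differential gives a bijection from regular homotopy classes of immersions $S\to M$ to homotopy classes of bundle monomorphisms $TS\to TM$, and the same holds relative to a fixed immersion near $\pa S$.

Let $W\subset F$ be a nonempty union of disjoint discs, and let $e:W\to\R^3$ embed each disc, sending its center to $p$. An \emph{extension} is an $i\in\A$ with $i|_W=e$ and $p\notin i(F-W)$.

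\begin{lemma}\label{ext}
There are extensions with any given degree $d_p$. Two extensions of equal degree are joined by a path of extensions, after one is composed with Dehn twists around some of the discs.
\end{lemma}

\begin{proof}
Apply the theorem to $F-\operatorname{int}W$ and $\R^3-\{p\}\simeq S^2$. Since the tangent bundle of the target is trivial, there are two independent data. The first is the homotopy class of the map, which by Hopf's theorem amounts to an arbitrary integer $d_p$. The second is the class relative to $W$ of the monomorphism $di:TF\to\R^3$, whose free class specifies $\A$. This is a section of a bundle with fiber $\simeq SO_3$. The fiber is connected, which gives existence.

Since $\pi_2(SO_3)=0$, the only obstruction to a homotopy relative to $W$ between two such sections lies in $H^1(F,W;\Z/2)$. For two extensions it vanishes in $H^1(F;\Z/2)$, so it is the coboundary of a set of discs. The twist around a disc results from rotating that disc by $2\pi$, so it changes the obstruction by the coboundary of that disc.
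\end{proof}

\begin{prop}\label{inj}
Every $f\in V_1$ has a jump function $u(f)$, which lies in $\Delta_1$. The kernel of $u$ is $V_0$.
\end{prop}

\begin{proof}
Every symbol occurs, by Lemma \ref{ext} and general position. Let $i,j\in I_1$ have the same symbol. Each model has an orientation reversing symmetry: $x_4\mapsto-x_4$ if $k<4$, and the exchange of two variables with the same sign in $\ell_a$ if $k=4$. So both charts may be taken orientation preserving. After isotopies of $\R^3$ and $F$, which do not affect jumps, $i$ and $j$ are extensions of the same $e$, with the same co-orientation at $p$. By Lemma \ref{ext} we may join them by a path of extensions, generic away from $p$. The jump at $p$ is constant along this path because $f\in V_1$. So $u(f)$ exists, and \eqref{r1} holds. Since $\A$ is connected, $u(f)=0$ exactly when $f$ is constant.

For the other relations we use three models with an extra small parameter $\delta$. At $\lm=\delta=0$ each is stable away from the origin, and by Lemma \ref{ext} it occurs in $\A$ with any degree $m$, in an otherwise stable immersion. Let $\lm$ run over a small interval about $0$, with $\delta$ much smaller, and cut off the deformation away from the origin. The total jump is then the same for $\delta>0$ and for $\delta<0$.

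The CEs are the critical points of $\lm$ on intersections of sheets. The Morse lemma and positive rescalings of the $x_j$ bring each of those below to the form \eqref{model}, with $a$ the number of its sheets for which $\pa\lm/\pa x_j<0$. Their degrees are given by \eqref{deg}. In (i) and (ii), either $k=2$ and $q_0=x_3^2$, or $k=3$ and $q_0=0$.

(i) Take $\lm=\ell_a+q_0+x_4^3-\delta x_4$. There is no CE for $\delta<0$. For $\delta>0$ there are two, with quadratic forms $q_0\pm x_4^2$. They contribute $E^a_m-H^a_m$ if $k=2$, and $T^a_m-T^{3-a}_m$ if $k=3$. This gives \eqref{r2}.

(ii) Take $\lm=\ell_a+q_0+x_4^2-\delta x_4$, and add the sheet $x_4=0$. The first $k$ sheets have a CE at $x_4=\delta/2$, and all $k+1$ sheets have one at the origin. For $k=2$ we get $E^a_{m-1}+T^{a+1}_m=E^a_m+T^a_m$. For $k=3$ we get the same with $T,Q$ in place of $E,T$. This gives \eqref{r3}.

(iii) Take five sheets $x_j=0$, where $\sum x_j=\delta$ and $\sum jx_j=\lm$. The quadruple point missing the $l$th sheet has $x_l=\delta$. Its type is $Q^{l-1}$, since $\lm=l\delta+\sum_j(j-l)x_j$. Hence $\sum_{a=0}^4Q^a_{m-1}=\sum_{a=0}^4Q^a_m$, which by \eqref{r1} is \eqref{r4}.
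\end{proof}

\section{Regions and triple points}\label{regions}

The two invariants of this section, and the values of their jumps, are due to Nowik \cite{N3}. For $i\in I_0$ let $U_r$ be the set of points of $\R^3-i(F)$ of degree $r$. Define elements of $\Z[t^{\pm1}]$ by
\[
U(i)=\sum_r\chi(U_r)\,t^r,\qquad N(i)=\sum_{p\text{ a triple point}}t^{d_p(i)}.
\]

\begin{prop}\label{UN}
$U$ and $N$ have the following jump functions, which lie in $\Delta_1(\Z[t^{\pm1}])$:
\[
\begin{array}{c|c|c|c}
&E^a_m,\ H^a_m&T^a_m&Q^a_m\\ \hline
U&t^{m-2+a}-t^{m-a}&t^{m-3+a}+t^{m-a}&t^{m-4+a}-t^{m-a}\\
N&0&2t^m&(2a-4)(t^m-t^{m-1})
\end{array}
\]
\end{prop}

\begin{proof}
A tangency involves no triple points, and $T^a_m$ creates two of degree $m$. In $Q^a_m$, the triple point off the $j$th sheet has $x_j=-\lm$ for $j\le a$, and $x_j=\lm$ for $j>a$. With \eqref{deg} this gives the second row.

Outside a small ball about the CE, and on its boundary, the regions change by an isotopy. By additivity of $\chi$ we need only consider those in the ball, and since \eqref{model} is weighted homogeneous we may use the whole model. A region is specified by the signs of $x_1,\dots,x_k$. Its projection to the $(x_{k+1},\dots,x_4)$-space has convex fibers, so it is homotopy equivalent to its image. The image is the whole space, with two exceptions. The region where all terms of $\ell_a$ are positive has degree $m-k+a$ and image $\{q<\lm\}$. The region where all are negative has degree $m-a$ and image $\{q>\lm\}$.

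Let $q$ have index $r$. As $\lm$ increases through $0$, the first image gains an $r$-cell and the second loses a $(4-k-r)$-cell. So $U$ changes by $(-1)^r\big(t^{m-k+a}-(-1)^kt^{m-a}\big)$. For $H$, the factor $(-1)^r=-1$ is cancelled by the co-orientation. This gives the first row. Substitution shows that both rows satisfy \eqref{r1}--\eqref{r4}.
\end{proof}

\section{Tangencies}\label{tang}

\begin{prop}\label{even}
A generic loop $i_s$, $s\in S^1$, has an even number of tangencies.
\end{prop}

\begin{proof}
For distinct $x,y\in F$ let $\Phi(x,y,s)=i_s(x)-i_s(y)$. The sheets are transverse in space-time, so $\widetilde D=\Phi^{-1}(0)$ is a closed oriented surface. Exchanging $x$ and $y$ preserves the orientation of $F\times F\times S^1$ and takes $\Phi$ to $-\Phi$, so it reverses the orientation of $\widetilde D$. Thus $\widetilde D$ is the orientation cover of the quotient surface $D$. By \eqref{model}, the time function on $D$ has one nondegenerate critical point for each tangency, and no other critical points. So we must show that $\chi(D)$ is even.

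Realize $F$ as the surface $z^2=h(\xi)$ in $\R^2\times\R$, where $0$ is a regular value of $h$ and $\Omega=\{h\ge0\}$ is a disc with holes. The projection $\pi:F\to\Omega$ folds $F$ in two. Let $\xi^\pm=(\xi,\pm\sqrt{h(\xi)})$, and define
\[
v(\xi,s)=\frac{i_s(\xi^+)-i_s(\xi^-)}{2\sqrt{h(\xi)}} .
\]
This extends continuously to $\Omega\times S^1$. On the boundary it equals $di_s(\pa/\pa z)$, which is nonzero and tangent to the surface. Replacing $i_s$ by $i_s-zb$, for a small $b\in\R^3$, replaces $v$ by $v-b$ and does not change the diffeomorphism type of $D$. So by Sard's theorem we may assume that the zeros of $v$ are nondegenerate. Let $Z$ be their number.

The map $\sigma=\pi(x)-\pi(y):\widetilde D\to\R^2$ is odd under the exchange, so it is a section of $\eta\oplus\eta$, where $\eta$ is the orientation line bundle of $D$. It vanishes exactly where $\{x,y\}=\{\xi^+,\xi^-\}$ and $v(\xi,s)=0$. These zeros are nondegenerate, since for $\sigma$ and for $v$ alike nondegeneracy means that $(\Phi,\pi(x)-\pi(y))$ is a local diffeomorphism to $\R^5$. Using $w_1^2=w_2$ for closed surfaces, we get
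\[
Z\equiv w_2(\eta\oplus\eta)[D]=w_1(D)^2[D]\equiv\chi(D)\pmod 2 .
\]

Counted with signs, the zeros of $v$ add up to the degree of $v/|v|:\pa\Omega\times S^1\to S^2$. The pullback of $TS^2$ by this map is the bundle $v^\perp$, and its Euler number is twice the degree. But $v^\perp$ has a nowhere zero section, the unit normal $n$. So the degree is $0$, and $Z$ is even.
\end{proof}

\section{Quadruple points}\label{quad}

For $i\in I_0$ let $L$ be the double curve, that is, the closed 1-manifold of unordered pairs of distinct points with the same image. It is immersed in $\R^3$, with three branches through each triple point. Let $c$ be its number of components.

Orient $L$ arbitrarily. Push each branch slightly to the preferred side of both its sheets, for instance along the sum of their normals, and call the result $L'$. A point of $L'$ has left two sheets and at most one other sheet is nearby, so $L'$ misses $L$. The allowed directions form a convex set, so $w=\lk(L,L')$ does not depend on their choice. Define
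\[
\Lambda(i)=w+2c\in\Z/4 .
\]
The role of the orientation is settled by the next lemma.

\begin{lemma}\label{rev}
Let $\Gamma$ be a closed oriented 1-manifold immersed in $\R^3$. Let $\nu$ be a vector field on $\R^3$, nowhere tangent to $\Gamma$, such that $\nu$ and the tangents of any two branches through a point are independent. Denote its flow for a small time $\epsilon$ by a superscript. Divide the components of $\Gamma$ into two sets $A$ and $C$, and let $\kappa$ be the number of intersections of a branch of $A$ with a branch of $C$. Then reversing $A$ changes $\lk(\Gamma,\Gamma^\epsilon)$ by $2\kappa$ mod $4$.
\end{lemma}

\begin{proof}
The change is $-2\big(\lk(A,C^\epsilon)+\lk(A^\epsilon,C)\big)$, and $\lk(A^\epsilon,C)=\lk(A,C^{-\epsilon})$. In flowing from $C^{-\epsilon}$ to $C^\epsilon$, the curve meets $A$ only at time $0$, when it makes $\kappa$ transverse crossings. Each changes the linking number by $\pm1$.
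\end{proof}

Apply this to $L$, with $\nu$ pointing to the preferred side of every sheet. Such a field exists by a partition of unity, and it satisfies the hypothesis because two branches at a triple point span a sheet. A triple point with $j$ branches in $A$ contributes $j(3-j)$ to $\kappa$, which is even. So $\Lambda$ is independent of the orientation, and is an invariant.

\begin{prop}\label{Lam}
$\Lambda$ jumps by $2$ at $E$, $H$ and $Q$, and by $0$ at $T$.
\end{prop}

\begin{proof}
At $T$ and $Q$ any two sheets remain transverse. So $L$ and $L'$ move continuously, $c$ is constant, and $w$ changes only when $L'$ crosses $L$. This requires four sheets, so it does not happen at $T$. At $Q$ it happens only for complementary branches, such as $x_1=x_2=0$ and $x_3=x_4=0$. There are three such pairs. The two branches of a pair pass through each other once, transversally, so each passes through the push-off of the other, with the same sign. Hence $w$ changes by $\pm2\pm2\pm2\equiv2$.

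At a tangency take a small ball $B$ about the CE. Outside $B$ the picture changes by an isotopy. Inside $B$, $L$ lies in $\{x_2=0\}$ and $L'$ lies in $\{x_2>0\}$. These are disjoint convex sets, so $w$ is determined by the oriented part of $L$ outside $B$. At $E$, therefore, $w$ is unchanged, while $c$ changes by one.

At $H$, the curve $L$ meets $\pa B$ in four points on a circle. Inside $B$ they are joined in adjacent pairs, in one way before the CE and in the other way after it. Outside $B$ they are joined by two arcs.

If the outer arcs join adjacent points, then $c$ changes by one. Orient the arcs so that their ends alternately enter and leave $B$. This extends to an orientation of $L$ on both sides of the CE, so $w$ is unchanged.

If the outer arcs join opposite points, then $c$ is unchanged. Orientations of $L$ on the two sides can be chosen to differ, outside $B$, exactly by reversing one outer arc. Let $\Gamma$ be the double curve at $\lm=0$, in which each outer arc is closed up by a diameter of $B$, and let $A$ be the component containing the reversed arc. Let $\nu$ point to the preferred side of every sheet outside $B$, and of the sheet $x_2=0$ inside $B$. The two values of $w$ are those of $\lk(\Gamma,\Gamma^\epsilon)$ before and after reversing $A$. The center of $B$ contributes $1$ to $\kappa$, and each triple point contributes an even number. By Lemma \ref{rev}, $w$ changes by $2$.
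\end{proof}

Thus, in a generic loop, the numbers of tangencies and of quadruple points have the same parity. By Proposition \ref{even}, both are even.

\section{Order one invariants}\label{order}

Fix $i_0\in I_0$. Let $P(i),Q(i)\in\Z/2$ be the numbers of tangencies and of quadruple points along a generic path from $i_0$ to $i$. We have just shown that they do not depend on the path. Their jump functions plainly satisfy \eqref{r1}--\eqref{r4}.

All jumps of $N$ are even, so $X=\frac12(N-N(i_0))$ takes values in $\Z[t^{\pm1}]$. By Proposition \ref{UN}, the invariant $U-(t^{-1}+t^{-2})X$ jumps by $(1-t^{-2})t^m$ at $H^2_m$, and by $0$ at the other basic symbols. Lemma \ref{basic}, applied modulo $1-t^{-2}$, shows that all its jumps are divisible by $1-t^{-2}$. Hence
\[
Y=\frac{U-U(i_0)-(t^{-1}+t^{-2})X}{1-t^{-2}}
\]
also takes values in $\Z[t^{\pm1}]$. We now have four invariants whose jump functions satisfy the relations, with these values on the basic symbols:
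\[
\begin{array}{c|cccc}
&T^2_m&H^2_m&H^1_0&Q^2_0\\ \hline
X&t^m&0&0&0\\
Y&0&t^m&0&0\\
P&0&1&1&0\\
Q&0&0&0&1
\end{array}
\]

Let $g$ be any $\G$-valued function on the basic symbols with $g(H^1_0),g(Q^2_0)\in\B$. Define additive maps $\alpha,\beta:\Z[t^{\pm1}]\to\G$ by $\alpha(t^m)=g(T^2_m)$ and $\beta(t^m)=g(H^2_m)-g(H^1_0)$, and put
\[
f=\alpha(X)+\beta(Y)+P\cdot g(H^1_0)+Q\cdot g(Q^2_0).
\]
Then $f\in V_1$, its jump function lies in $\Delta_1$, and it agrees with $g$ on the basic symbols. If $g$ is the restriction of an element of $\Delta_1$, then $u(f)$ is that element, by Lemma \ref{basic}. We have proved:

\begin{thm}[Nowik]\label{main}
Let $F$ be a closed orientable surface, $\A$ a regular homotopy class of immersions $F\to\R^3$, and $\G$ an Abelian group. Every element of $\Delta_1$ is the jump function of an invariant in $V_1$. Hence the injection $u:V_1/V_0\to\Delta_1$ is an isomorphism, and $V_1/V_0\cong\G^{\aleph_0}\oplus\B\oplus\B$.
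\end{thm}

\begin{remark}
Applied to a path, the proof of Proposition \ref{even} gives formulae for $P$ and $Q$. Perturb $i\in I_0$ so that its map $v:\Omega\to\R^3$ has no zeros. Let $e(i)$ be the Euler number of $(v/|v|)^*TS^2$ relative to the section $n$ over $\pa\Omega$. Order the two sheets along each component of $L$, and let $\omega(i)$ be the sum mod 2 of the winding numbers of $\pi(x)-\pi(y)$ along the components.

For a generic path from $i_0$ to $i$, the surface $D$ has $c(i_0)+c(i)$ boundary circles. Cap them with discs. The Euler characteristic becomes $P(i)+c(i_0)+c(i)$ mod 2, and $\sigma$ extends with $Z+\omega(i_0)+\omega(i)$ zeros mod 2. Also, $e(i)-e(i_0)$ is twice the signed number of zeros of $v$, up to sign. Together with Proposition \ref{Lam} this gives, up to additive constants,
\[
2P\equiv e+2\omega+2c,\qquad 2Q\equiv e+2\omega+w\pmod 4 .
\]
The invariant $M$ of \cite{N3} is $P+Y|_{t=1}$ mod 2. As a check, the round sphere and its mirror image have no double curve, and their values of $e$ are $1$ and $-1$ in some order. So a generic eversion has an odd number of quadruple points, which is the theorem of \cite{MB}.
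\end{remark}

\end{document}
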